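\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}\par\smallskip}

\newtheorem{proposition}{Proposition}[section]
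\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Betti Numbers of Moduli Spaces of Quadric Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematical Subject Classification: Primary 14D20, Secondary 14H60, 11E41}

\begin{document}

\begin{abstract}
A quadric bundle on a curve is a vector bundle with a generically
nondegenerate quadratic form, taking values in a line bundle. In rank
three it is a conic bundle. We give a closed formula for the Poincar\'e
series of the stack of semistable quadric bundles, in every rank and
degree, and we determine the intersection Betti numbers of the moduli
spaces. The proof combines the Siegel mass formula with a Lefschetz
theorem for the family of double covers of the curve. As an application
we find the Betti numbers of the space of representations of a surface
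group in $\Sp(4,\RR)$, for odd Toledo invariant greater than half the
maximal one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute the cohomology of the moduli
spaces of conic bundles constructed by G\'omez and Sols \cite{GS}, and of
their analogues in arbitrary rank.

We fix a smooth projective complex curve $X$ of genus $g\geq 2$ and a
line bundle $L$ on $X$, of any degree $\ell$.

\begin{definition}
A quadric bundle of type $(r,N)$ is a pair $(E,Q)$, where $E$ is a vector
bundle of rank $r$, the morphism $Q:\Sym^2E\to L$ is nondegenerate at the
generic point, and $N=r\ell-2\deg E$.
\end{definition}

Thus $N$ is the number of singular fibres, counted with multiplicity. We
always assume $N\geq0$ and $N\equiv r\ell \pmod 2$. For a subbundle
$F\subset E$ put
$$
\theta(F)=\deg F+\deg F^\perp-\deg E .
$$

\begin{definition}\label{stab}
A quadric bundle is semistable (resp.\ stable) if $\theta(F)\leq0$
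(resp.\ $<0$) for every nonzero isotropic subbundle $F$.
\end{definition}

For $r=3$ this is the condition on critical filtrations discovered in
\cite{GS}. Stability in \cite{GS}, and in its extension to all ranks by
Schmitt \cite{S1}, depends on a parameter $\tau$, and definition
\ref{stab} is what it becomes for large $\tau$. Indeed, by \cite{S2} the
form must then be generically nondegenerate, and only the weighted
filtrations on which $Q$ has weight zero need to be tested. These are the
self-dual filtrations, and they give positive combinations of the
inequalities $\theta(F)\leq 0$.

Let $\SQ_{r,N}$ be the stack of quadric bundles, with isomorphisms
preserving $Q$. By these constructions its semistable part
$\SQ^{ss}_{r,N}$ is a quotient stack with a projective good moduli space
$\FM_{r,N}$. We write
$$
P_{r,N}=\sum_i \dim H^i(\SQ^{ss}_{r,N},\QQ)\,t^i .
$$

For vector bundles and principal bundles (which includes the case of
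orthogonal bundles) the corresponding series was found in
\cite{HN,AB,LR}, and the intersection cohomology of the moduli space in
\cite{Kw,MR,BD}. For bundles with a linear decoration, such as pairs and
chains, see \cite{T,GHS}. For quadric bundles with singular fibres, the
known results concern irreducibility and connectedness \cite{GS,GO,O}. We
know of no computation of their Betti numbers, even in rank two.

To state the answer we need some series. Put
$$
Z(U)=\sum_n z_nU^n=\frac{(1+tU)^{2g}}{(1-U)(1-t^2U)},\qquad
z_\infty=\frac{(1+t)^{2g}}{1-t^2},
$$
$$
\tilde z_n=z_n+(2^{2g}-1)\binom{2g-2}{n}t^n,\qquad
\wt Z(U)=\sum_{n\equiv\ell\ (2)}\tilde z_nU^n ,
$$
with $z_n=0$ for $n<0$. Then $z_n$ is the Poincar\'e polynomial of the
symmetric product $X^{(n)}$, and $\tilde z_n$ is that of its \'etale cover
of degree $2^{2g}$ obtained by extracting a square root in $\Pic X$
\cite[\S7]{Hi}. The coefficient of a monomial is denoted by square
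brackets.

\begin{definition}\label{defw}
For $n,k\geq0$, let $w_{n,k}$ be the unique polynomial in $t$ such that
\begin{align*}
w_{n,k}(t)&=t^{4n+4k}\,w_{n,k}(1/t),\\
w_{n,k}&\equiv z_\infty\bigl(t^{2n}z_n+t^{2k}(z_k+z_{g-1+n-k}-z_\infty)\bigr)
\pmod{t^{2n+2k}},\\
w_{n,k}(-1)&=2^{2g}\,[T^{2n}U^{2k}]\,\bigl((1-T)(1-U)(1+TU)\bigr)^{2g-2}.
\end{align*}
We put $W(T,U)=\sum w_{n,k}T^{2n}U^{2k}$.
\end{definition}

For $r\neq2$ define $f_r(T)=\sum_N f_{r,N}T^N$ by $f_0=1$, $f_1=\wt Z(T)$
and, if $r\geq3$,
\begin{align*}
f_{2m+1}&=\prod_{i=1}^{m}Z(t^{4i-2})\Bigl\{\wt Z(T)\prod_{i=1}^mZ(t^{4i}T^2)
+\wt Z(t^{2m}T)\prod_{i=1}^mZ(t^{4i-2}T^2)\Bigr\},\\
f_{2m}&=\prod_{i=1}^{m-1}Z(t^{4i-2})\Bigl\{W(T,t^{2m-2})\prod_{i=1}^{m-1}Z(t^{4i}T^2)
+\wt Z(t^{2m-2})\prod_{i=1}^mZ(t^{4i-2}T^2)\Bigr\}.
\end{align*}
Finally, let
$$
b_{k,n}=z_\infty\prod_{i=1}^{k-1}Z(t^{2i})\cdot[T^n]\prod_{i=0}^{k-1}Z(t^{2i}T),
$$
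$$
D(r,N)=\binom r2(g-1)+\frac{r+1}2N,\qquad D'(k,n)=k^2(g-1)+kn .
$$

\medskip\noindent\textbf{Theorem I.} {\itshape
(i) Let $\epsilon=1$ if $n+\ell$ is even, and $\epsilon=0$ otherwise. Then
$$
P_{2,2n}=\Bigl(\sum_kw_{n,k}U^{2k}+t^{2n}z_n\bigl(\wt Z(U)-Z(U)\bigr)\Bigr)\Big|_{U=1}
+\frac{n+\epsilon}{2}\,t^{2n}z_nz_\infty ,
$$
where the expression in parentheses is a rational function, regular at $U=1$.

(ii) For $r\geq3$,
$$
P_{r,N}=\sum_{a\geq0}(-1)^a\sum\ t^{e}\,f_{r_0,N_0}\prod_{i=1}^ab_{k_i,n_i}.
$$
The inner sum is over the integers $k_i\geq1$, $n_i\geq0$, $\Theta_i\geq1$
$(1\leq i\leq a)$ such that
$$
r_0=r-2\sum k_i\geq0,\quad N_0=N-2\sum n_i\geq0,\quad
\Theta_i\equiv\sum_{j\leq i}(n_j+k_j\ell)\pmod 2,
$$
and $(r_0,k_a)\neq(0,1)$. With $k_{a+1}=r_0-1$, the exponent is
$$
e=D(r,N)-D(r_0,N_0)-\sum_{i=1}^aD'(k_i,n_i)+\sum_{i=1}^a(k_i+k_{i+1})\Theta_i .
$$
In the terms with $(r_0,N_0)=(2,2n)$, the symbol $f_{2,2n}$ stands for
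$$
P_{2,2n}-t^{2n}z_nz_\infty\cdot
\#\{\theta:\ 0\leq\theta<\Theta_a,\ \theta\equiv n+\ell \ (2)\}.
$$}

The sums over the $\Theta_i$ are geometric series or their derivatives, so
this is a finite formula. For example, if $g=2$ and $\ell$ is even,
$$
P_{2,2}=1+4t+38t^2+72t^3+202t^4+72t^5+38t^6+4t^7+t^8 .
$$

The spaces $\FM_{r,N}$ almost always contain strictly semistable points,
so their natural invariant is intersection cohomology.

\medskip\noindent\textbf{Theorem II.} {\itshape
For every $(r,N)\neq(2,0)$, the intersection Betti numbers of $\FM_{r,N}$
are given by theorem I and the recursions
\eqref{R1}--\eqref{R4}. For conic bundles the result is
$$
\sum_i\dim\IH^i(\FM_{3,N})\,t^i=f_{3,N}
-\sum_{0\leq n\leq N/2}t^{2g-2+N+n}\,z_n\,\tilde z_{N-2n}\,\kappa_n ,
$$
where $\kappa_n=tz_\infty/(1-t^2)$ if $N+n$ is odd, and otherwise
$$
\kappa_n=\frac{t^2z_\infty}{1-t^2}+\frac12\Bigl(z_\infty
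+(-1)^{g-1+(N+n)/2}\,\frac{(1-t)^{2g}}{1+t^2}\Bigr).
$$}

Through the Hitchin--Kobayashi correspondence, quadric bundles govern the
topology of the spaces of surface group representations in real
symplectic groups \cite{GGM}. Let $\mathcal R_d$ be the space of conjugacy
classes of reductive representations $\pi_1(X)\to\Sp(4,\RR)$ with Toledo
invariant $d$. It is connected for $0<d<2g-2$ \cite{GM}.

\medskip\noindent\textbf{Theorem III.} {\itshape
Let $d$ be odd, $g-1<d<2g-2$, and put $n=2g-2-d$, $\ell=2g-2$. The
Poincar\'e polynomial of $\mathcal R_d$ is
$$
P_{2,2n}+t^{2n}z_n\sum_{k=0}^{g-1+(d-1)/2}\tilde z_{2k}.
$$}

As in \cite{HN}, we count points over finite fields. The count is the
function field version of the formula of Ibukiyama and Saito \cite{IS} for
the zeta function of symmetric matrices. In even rank it does not give the
Betti numbers directly, because it involves a sum of $L$-functions over all
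double covers of $X$. This sum is a double Dirichlet series of the kind
studied in \cite{FF}. In positive genus its functional equations leave
finitely many coefficients undetermined. The main step of the paper
(proposition \ref{lefschetz}) finds the weights of all the coefficients.
Small values of $\tau$, and the remaining Toledo invariants, are not
treated here.

\section{Counting quadric bundles}

In this section we prove theorem I. In \ref{secfilt} we reduce the count of
semistable objects to the count of all objects, which is done in
\ref{secmass}. In \ref{seclef} we compute the weights of the result, and in
\ref{secproof} we put everything together.

We spread out $(X,L)$ over a finitely generated ring and reduce it to a
finite field $\FF_q$, with $q$ odd. Objects are counted with weight
$1/|\Aut|$. We write $|\mathcal Y|$ for the count of a stack $\mathcal Y$,
$\zeta(U)=\sum|X^{(n)}|U^n$ for the zeta function of $X$, and $h$ for the
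order of $\Pic^0(X)$.

\subsection{Isotropic filtrations}\label{secfilt}

The deformation complex $\operatorname{End}E\to\Hom(\Sym^2E,L)$ of a
quadric bundle is generically surjective, so its $\HH^2$ vanishes. By
Riemann--Roch, $\SQ_{r,N}$ is smooth of dimension $D(r,N)$.

By a \emph{triple} we mean an injective morphism $E_1\to E_2$ between
bundles of the same rank $k$. Its type is $\gamma=(k,n,\theta)$, where
$$
n=\deg E_2-\deg E_1,\qquad \theta=\deg E_1+\deg E_2-k\ell\equiv n+k\ell\pmod 2 .
$$
The stack $\ST_\gamma$ of triples is smooth and irreducible of dimension
$D'(k,n)$. Counting bundles by Siegel's formula \cite{HN}, and then their
subsheaves of colength $n$, gives
\begin{equation}\label{triples}
|\ST_\gamma|=q^{(k^2-1)(g-1)}\frac{h}{q-1}\prod_{i=2}^k\zeta(q^{-i})\cdot
[T^n]\prod_{i=0}^{k-1}\zeta(q^iT).
\end{equation}

Let $F\subset E$ be isotropic of rank $k$, and put $G=E/F^\perp$. Then $Q$
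induces a triple $F\to G^\vee\otimes L$, of type $(k,n,\theta(F))$ for some
$n$, and a quadric bundle $E_0=F^\perp/F$, of type $(r_0,N_0)=(r-2k,N-2n)$.

\begin{lemma}\label{fibre}
The objects $(E,Q,F)$ inducing a given triple of type $(k,n,\theta)$ and a
given quadric bundle $E_0$ form a stack of dimension $\nu$ and count
$q^\nu$, where
$$
2\nu=D(r,N)-D(r_0,N_0)-D'(k,n)-(r-k-1)\theta .
$$
\end{lemma}

\begin{proof}
We recover $(E,Q)$ from the graded object $F\oplus E_0\oplus G$ in two
steps, according to the grading. They are governed by the complexes
\begin{align*}
C_1&:\ \Hom(G,E_0)\oplus\Hom(E_0,F)\to\Hom(G\otimes E_0,L),\\
C_2&:\ \Hom(G,F)\to\Hom(\Sym^2G,L).
\end{align*}
Both are generically surjective, so there are no obstructions. At each step
the choices form a torsor under $[\HH^1(C_i)/\HH^0(C_i)]$. Hence
$\nu=-\chi(C_1)-\chi(C_2)$, and Riemann--Roch gives
\begin{equation}\label{chis}
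\begin{aligned}
-\chi(C_1)&=kr_0(g-1)+\tfrac12(r_0n+kN_0-r_0\theta),\\
-\chi(C_2)&=\tbinom k2(g-1)+\tfrac12\bigl((k+1)n-(k-1)\theta\bigr).
\end{aligned}
\end{equation}
\end{proof}

The next lemma plays the role of the Langlands lemma in \cite{LR}.

\begin{lemma}\label{inversion}
Let $(E,Q)$ be a quadric bundle over $\FF_q$. The sum of $(-1)^a$ over all
chains $0\neq F_1\subsetneq\dots\subsetneq F_a$ $(a\geq0)$ of isotropic
subbundles with all $\theta(F_i)>0$ is $1$ if $(E,Q)$ is semistable, and
$0$ otherwise.
\end{lemma}

\begin{proof}
The degree is supermodular on the lattice of subbundles, and $\perp$
reverses this lattice. So, with $F+F'$ denoting the saturated sum,
$$
\theta(F\cap F')+\theta(F+F')\geq\theta(F)+\theta(F'),\qquad
\theta(F^\perp)=\theta(F).
$$
Hence there is a smallest subbundle $F_+$ on which $\theta$ is maximal, and
$F_+\subset F_+^\perp$. It is zero iff $(E,Q)$ is semistable. By uniqueness
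it descends from $\overline\FF_q$ to $\FF_q$.

The isotropic subbundles with $\theta>0$ have degree bounded below, so they
form a finite poset. It is empty in the semistable case. Otherwise it
contains $F_+$, and for each of its elements $F$ we have
$\theta(F\cap F_+)\geq\theta(F)>0$. The inclusions
$F\supset F\cap F_+\subset F_+$ then show that it is contractible.
\end{proof}

\subsection{The mass formula}\label{secmass}

Let $\mathcal S_n$ be the stack of pairs $(M,s)$, where $M$ is a line bundle
of degree $n$ and $0\neq s\in H^0(M^2)$. It is a $\mu_2$-gerbe over an
\'etale cover of $X^{(2n)}$ of degree $2^{2g}$. Let $\chi_s$ be the
quadratic character attached to $\sqrt s$. For a closed point $x$, put
$q_x=q^{\deg x}$ and $v=\ord_xs$, and define
$$
\lambda_x(s,c)=
\begin{cases}
q_x^{c/2}&\text{if $c\leq v$ and $c$ is even},\\
q_x^{v/2}\chi_s(x)^c&\text{if $v<c$ and $v$ is even},\\
0&\text{if $\min(v,c)$ is odd}.
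\end{cases}
$$
The series $\Lambda_x(s,U)=\sum_c\lambda_x(s,c)U^c$ equals
$(1-\chi_s(x)U)^{-1}$ if $v=0$, and $1$ if $v=1$. If $z$ is a local
parameter,
\begin{equation}\label{shift}
\Lambda_x(z^2s,U)=1+q_xU^2\Lambda_x(s,U).
\end{equation}
For an effective divisor $A$ let $\lambda(s,A)=\prod_x\lambda_x(s,\ord_xA)$.
We define
$$
\Lambda(s,U)=\sum_A\lambda(s,A)U^{\deg A},\qquad
\Omega_n(U)=\frac12\sum_{(M,s)\in\mathcal S_n}\Lambda(s,U),
$$
$$
\Omega(T,U)=\sum_n\Omega_n(U)T^{2n},\qquad
\tilde\zeta(U)=\frac12\sum_{\eta:\Pic X\to\pm1}\eta(L)\sum_A\eta(A)U^{\deg A}.
$$
The series $\Lambda$ is the analogue of Zagier's $L$-series of a
discriminant \cite{Z}. Multiplying $s$ by a nonsquare constant shows that
$\Omega_n$ is even in $U$. By orthogonality of characters,
$\tilde\zeta(U)=\sum|\SQ_{1,N}|U^N$.

We need some local integrals. Fix $x$, and put $\rho=1/q_x$,
$$
(a)_m=\prod_{i=0}^{m-1}(1-a\rho^{2i}),\qquad \pi_r=\prod_{i=1}^r(1-\rho^i).
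$$
For a form $Q$ over the local field at $x$, let $\Delta(Q)$ be its signed
discriminant modulo squares. Let $c(Q)=\pm1$ be the class of its Clifford
algebra if $r$ is even, and of its even Clifford algebra if $r$ is odd. For
a square class $\delta$ and $i=0,1$, put
$$
I^i_x(\delta)=\frac2{\pi_r}\int_{\Delta(Q)=\delta}c(Q)^i\,u^{\ord\det Q}\,dQ ,
$$
where $dQ$ is the Haar probability measure on integral symmetric
$r\times r$ matrices. The following formulas are equivalent to those of
\cite{IS}. A short proof is given in the appendix.

\begin{lemma}\label{local}
If $r=2m+1$, then $I^0_x(\delta)$ and $I^1_x(\delta)$ are obtained from
$$
\frac1{(\rho^2)_m(\rho^3u^2)_m(1-\rho u)}\quad\text{and}\quad
\frac1{(\rho^2)_m(\rho^2u^2)_m(1-\rho^{m+1}u)}
$$
by keeping the powers of $u$ with the parity of $\ord\delta$. If $r=2m$,
and $\delta$ is represented by an element of order $0$ or $1$, then
$$
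I^0_x(\delta)=\frac{\sum_{e\geq0}(\rho u)^{\ord\delta+2e}\Lambda_x(z^{2e}\delta,\rho^m)}
{(\rho^2)_{m-1}(\rho^3u^2)_{m-1}},\quad
I^1_x(\delta)=\frac{1-\ord\delta}{(\rho^2)_{m-1}(\rho^2u^2)_m(1-\chi_\delta(x)\rho^m)} .
$$
\end{lemma}

\begin{proposition}\label{mass}
For $r\geq3$, the series $q^{-(g-1)\binom r2}\sum_N|\SQ_{r,N}|T^N$ equals
$$
\prod_{i=1}^m\zeta(q^{-2i})\Bigl\{\tilde\zeta(q^mT)\prod_{i=1}^m\zeta(q^{2i-1}T^2)
+\tilde\zeta(T)\prod_{i=1}^m\zeta(q^{2i}T^2)\Bigr\}
$$
if $r=2m+1$. If $r=2m$, it equals
$$
\prod_{i=1}^{m-1}\zeta(q^{-2i})\Bigl\{\Omega(q^{m-\frac12}T,q^{-m})
\prod_{i=1}^{m-1}\zeta(q^{2i}T^2)
+\tilde\zeta(q^{-m})\prod_{i=1}^m\zeta(q^{2i-1}T^2)\Bigr\}.
$$
\end{proposition}

\begin{proof}
Let $K=\FF_q(X)$. Choose a generator of $L$ at each closed point $x$, and a
rational section of $L$, equal to $l_x$ times that generator. A quadric
bundle then gives a form $Q_K$ over $K$ and integral local forms
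$Q_x\cong l_xQ_K$.

The Tamagawa number of a special orthogonal group is $2$ \cite{W}.
Equivalently (Siegel's mass formula), the quadric bundles with the same
local forms as a given one have total count
$$
q^{(g-1)\binom r2}\prod_x\frac2{\pi_r}\,q_x^{\frac{r+1}2\ord\det Q_x}
\operatorname{vol}\bigl(\GL_r(\hat\SO_x)\cdot Q_x\bigr).
$$
By the Hasse--Minkowski theory, a collection $(Q_x)$, unimodular for almost
all $x$, arises from a form $Q_K$ of discriminant $\delta\in K^*/K^{*2}$ iff
$\Delta(Q_x)=l_x^r\delta$ for all $x$ and $\prod c(Q_x)=\varepsilon_\delta$.
Here $\varepsilon_\delta=1$ for odd $r$, and $\varepsilon_\delta$ is the
product of the Hilbert symbols $(l_x,\delta)_x$ for even $r$. So the series
in the statement is
\begin{equation}\label{euler}
\frac12\sum_\delta\Bigl(\prod_xI^0_x(l_x^r\delta)
+\varepsilon_\delta\prod_xI^1_x(l_x^r\delta)\Bigr),\qquad
u=(q^{\frac{r+1}2}T)^{\deg x}.
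\end{equation}

Now we apply lemma \ref{local}. Let $r$ be odd. For an effective divisor
$A$, the number of $\delta$ with $\ord_x(l_x\delta)\equiv\ord_xA \pmod 2$
for all $x$ is $\sum_\eta\eta(L)\eta(A)$. This gives the first formula.

Let $r$ be even. To give $\delta$ and the integers $e$ at all points is to
give a pair $(M,s)$, so the terms $I^0$ produce $\Omega$. The terms $I^1$
vanish unless $\chi_\delta$ is an unramified character $\eta$, and then
$\varepsilon_\delta=\eta(L)$. This gives the second formula.
\end{proof}

In rank two the count of all objects is infinite, so we count the
semistable ones directly. Let $\epsilon$ be as in theorem I.

\begin{proposition}\label{ranktwo}
We have
$$
\frac{|\SQ^{ss}_{2,2n}|}{q^n}=
q^{g-1}\Bigl(\Omega_n(U)+|X^{(n)}|\bigl(\tilde\zeta(U)-\zeta(U)\bigr)\Bigr)\Big|_{U=1/q}
+\frac{n+\epsilon}2\,\frac h{q-1}\,|X^{(n)}| .
$$
\end{proposition}

\begin{proof}
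If $\delta\neq1$ there is no isotropic subbundle over $\FF_q$, so the
quadric bundle is semistable. The mass formula still holds, with
$\prod(1-\chi_\delta(x)/q_x)^{-1}$ read as the value of the $L$-function at
$U=1/q$. Removing the term $\delta=1$ from \eqref{euler} and using
\eqref{shift}, we find that these bundles contribute the value at $U=1/q$ of
$$
q^{g-1}\Bigl\{\Omega(q^{\frac12}T,U)+\tilde\zeta(U)\zeta(qT^2)
-\frac12\zeta(U)\zeta(qT^2)\Bigl(1+\frac{\zeta(q^2U^2T^2)}{\zeta(qUT^2)}\Bigr)\Bigr\}.
$$
Now $q^{g-1}(1-qU)\zeta(U)$ takes the value $h/(q-1)$ at $U=1/q$. So this
contribution is the one corresponding to the first term in the statement,
plus
\begin{equation}\label{extra}
\frac h{2(q-1)}\,\zeta(qT^2)\,\frac{T^2\zeta'(T^2)}{\zeta(T^2)} .
\end{equation}

If $\delta=1$ there are exactly two isotropic line subbundles $F$, $F'$. Fix
the triple induced by $F$, and let $B$ be its divisor, of degree $n$.
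Locally $Q=\beta y_1y_2+\alpha y_2^2$, with $\beta$ an equation of $B$, and
by the proof of lemma \ref{fibre} the object $(E,Q,F)$ is determined by
$\alpha$ modulo $\beta$. The map $F'\to E/F$ vanishes on
$C=B-\gcd(B,\alpha)$, and a given $C\leq B$ occurs for $|\SO_C^*|$ values of
$\alpha$. Since $\theta(F)+\theta(F')=-2\deg C$, exactly $\deg C+\epsilon$
values of $\theta(F)$ give a semistable object. The contribution is
therefore
$$
\frac h{2(q-1)}\sum_B\sum_{C\leq B}|\SO_C^*|\,(\deg C+\epsilon)\,T^{2\deg B}.
$$
As $\sum_C|\SO_C^*|y^{\deg C}=\zeta(qy)/\zeta(y)$, this is the contribution
corresponding to the second term in the statement, minus \eqref{extra}.
\end{proof}

\subsection{A Lefschetz theorem}\label{seclef}

For a mixed complex $\SG$ on $B$, the \emph{weight polynomial} is
$$
[B,\SG]=\sum_{i,w}(-1)^{i+w}\dim\operatorname{gr}^W_wH^i_c(B,\SG)\,t^w .
$$
It is additive in $B$, and it is determined by the sums of the traces of
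Frobenius over all finite extensions of $\FF_q$. The functions $q$,
$|X^{(n)}|$ and $h/(1-q)$ correspond to $t^2$, $z_n$ and $z_\infty$. After
extending $\FF_q$, we fix a rational point $x\in X$.

Let $B=B_{n,j}=\mathcal S_n\times X^{(j)}$, with points $(s,A)$. It is
smooth and proper of dimension $2n+j$. Where $s$ does not vanish on $A$, the
square roots of the norm of $s|_A$ define a local system of rank one. Let
$\SG=\SG_{n,j}$ be its intersection complex, placed generically in degree
zero. (For the affine line, this way of producing multiple Dirichlet series
is due to Sawin \cite{Sa}.) Consider the closed substacks
$$
B'=\{s(x)=0\}\ \supset\ B''=\{s(x)=0,\ x\in A\}.
$$

\begin{lemma}\label{pure}
(i) The trace function of $\SG$ is $\lambda(s,A)$.

(ii) The restrictions of $\SG$ to $B'$ and $B''$ are pure of weight zero.
\end{lemma}

\begin{proof}
Let $X_s=\operatorname{Spec}(\SO\oplus M^{-1})$ be the double cover defined
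by $s$. Let $\SH=\SH_{n,j}$ be the relative Hilbert scheme over
$\mathcal S_n$ of ideals of colength $j$ on $X_s$. Taking the support gives
a proper map $\pi:\SH\to B$.

Pushing an ideal down to $X$, we get a rank two bundle $V$ with a traceless
map $\varphi:V\to V\otimes M$, $\varphi^2=s$, and a projection
$\sigma:V\to M^{-1}$. Conversely, the inclusion $V\to\SO\oplus M^{-1}$ is
recovered as $(\sigma\varphi,\sigma)$. Hence $\SH$ is open in the stack of
maps from $X$ to
$$
\mathcal Y=[(\mathfrak{sl}_2\oplus\mathbb A^2)/(\GL_2\times\Gm)],
$$
and consists of maps which generically satisfy
$s\cdot(\sigma\varphi\wedge\sigma)\neq0$. This inequality defines an open
orbit with stabilizer $\mu_2$. So the deformation complex is an injection of
bundles of rank five, with determinant $s\cdot(\sigma\varphi\wedge\sigma)$.
Its cokernel is a torsion sheaf of length $2n+j$, and has no $H^1$ even
after twisting by $\SO(-x)$. Therefore $\SH$ is smooth of dimension $2n+j$,
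and evaluation at $x$ is a smooth map $\SH\to\mathcal Y$. In particular
$\pi^{-1}(B')$ is smooth over the nilpotent cone of $\mathfrak{sl}_2$ modulo
the group. This cone is $\mathbb A^2/\pm1$, so $\pi^{-1}(B')$ is rationally
smooth.

Next we describe the fibres of $\pi$. Near a point $y$ with local parameter
$z$, an ideal is uniquely of the form $z^a(z^c,\sqrt s-b)$, with
$b\in\SO/z^c$ and $b^2\equiv s$. Its colength is $2a+c$. The solutions $b$
form at most two affine spaces. Let $n_c(s)$ be their number. Then
$n_0(z^2s)=n_1(z^2s)=1$ and $n_{c+2}(z^2s)=q_yn_c(s)$. Checking the cases
$\ord s\leq1$ and using \eqref{shift}, we get
$\sum n_c(s)U^c=(1+U)\Lambda_y(s,U)$. So the generating series of ideals at
$y$ is
\begin{equation}\label{ideals}
\Lambda_y(s,U)/(1-U).
\end{equation}
If $s$ and $A$ have orders $v_y$ and $c_y$ at the points $y$ of the union of
their supports, the fibre thus has dimension
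$\sum\lfloor\min(v_y,c_y)/2\rfloor$. The corresponding stratum has
codimension $\sum(v_y+c_y-1)$, both in $B$ and in $B'$. Hence $\pi$ is
small, and so is its restriction over $B'$.

Over a general point, the fibre of $\pi$ is the set of choices of
$\sqrt{s(y)}$ for all $y\in A$. By smallness,
\begin{equation}\label{decomp}
R\pi_*\QQ=\bigoplus_{i=0}^j\operatorname{add}_*
(\SG_{n,i}\boxtimes\QQ_{X^{(j-i)}}),
\end{equation}
where $\QQ$ denotes the constant sheaf ($l$-adic over $\FF_q$). Comparing
traces with \eqref{ideals} gives (i).

The restriction $\SG|_{B'}$ is a direct summand of the direct image of the
constant sheaf under a small map with rationally smooth source. So it is a
pure intersection complex. Its restriction to the Cartier divisor $B''$ is
then perverse, after a shift by $2n+j-2$. By \eqref{shift}, this restriction
has the same trace function as $\SG_{n-1,j-2}[-2](-1)$, embedded by
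$(M,s,A)\mapsto(M(x),s,A+2x)$. That complex is pure of weight zero, and
perverse after the same shift. Perverse sheaves with the same trace functions
have the same composition factors \cite[1.1.2]{La}. This proves (ii).
\end{proof}

\begin{proposition}\label{lefschetz}
The weight polynomial of $[U^{2k}]\,\Omega_n(U)$ is $w_{n,k}$.
\end{proposition}

\begin{proof}
By lemma \ref{pure} this weight polynomial is $a_{n,k}=[B_{n,2k},\SG]$. We
set $a_{n,k}=0$ for $k<0$. Purity and Poincar\'e duality give the first
condition of definition \ref{defw}. As in \cite{DK}, we find the terms below
the middle degree by a Lefschetz argument, and the middle term from the Euler
characteristic. Put $O_{n,k}=B\setminus B'$ and $O'_{n,k}=B'\setminus B''$,
for $j=2k$.

\step{Step 1. Two exact formulas}

The function $\lambda(s,A)$ depends only on $s|_A$. Its average is $1$ if $A$
is twice a divisor and $0$ otherwise, and its value at $s|_A=0$ is $q^k$
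times this average. If $n\gg k$, then $H^0(M^2)$ surjects onto
$H^0(M^2|_{A+x})$. Summing over $M$, $A$ and $s\neq0$, we obtain for $n\gg k$
\begin{equation}\label{large}
a_{n,k}=z_\infty z_k(t^{2k}-t^{4n+2-2g}),\qquad
[O'_{n,k},\SG]=z_\infty(z_k-z_{k-1})(t^{2k}-t^{4n-2g}).
\end{equation}

On the other hand, $\Lambda(s,U)$ is the $L$-function of $\chi_s$ times a
polynomial $R(U)$. The factor of $R$ at $y$ is
$$
\sum_{a\leq e}(q_yU_y^2)^a-\chi_s(y)U_y\sum_{a<e}(q_yU_y^2)^a,\qquad
U_y=U^{\deg y},\quad e=\lfloor\tfrac12\ord_ys\rfloor .
$$
Hence $\Lambda(s,U)=(qU^2)^{n+g-1}\Lambda(s,1/qU)$. Let $\Lambda_j$ be the
coefficients of $\Lambda(s,U)$, and put $k'=g-1+n-k$. If $s$ is not a
constant times a square, $\Lambda(s,U)$ is a polynomial, so
$\Lambda_{2k}=q^{k-k'}\Lambda_{2k'}$.

The remaining pairs $(M,s)$ have total count $|X^{(n)}|$. Their even
coefficients do not depend on the constant, so we may take $\chi_s=1$. Then
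$R(1)=q^n$ and $R(1/q)=1$, and Riemann--Roch gives
$$
\Lambda_{2k}-q^{k-k'}\Lambda_{2k'}=\frac h{q-1}\,(q^{2k+1-g}-q^n).
$$
Therefore, for all $n$ and $k$,
\begin{equation}\label{fe}
a_{n,k}=t^{2k-2k'}a_{n,k'}+z_\infty z_n(t^{2n}-t^{4k+2-2g}).
\end{equation}
Summing only over $s(x)\neq0$, we get for $k\gg n$
\begin{equation}\label{large2}
[O_{n,k},\SG]=z_\infty(z_n-z_{n-1})(t^{2n}-t^{4k+2-2g}).
\end{equation}

\step{Step 2. Stabilization on the open pieces}

The map $A\mapsto A+2x$ is a closed embedding $O_{n,k}\to O_{n,k+1}$. Its
complement is the union of the loci $\ord_xA=0$ and $\ord_xA=1$. These have
affine coarse spaces, of dimensions $2n+2k+2$ and $2n+2k+1$. As $s(x)\neq0$,
the complex $\SG$ is \'etale locally constant in the directions that move the
points of $A$ near $x$. So it restricts to an intersection complex on each of
these loci, and to $\SG$ on $O_{n,k}$. By Artin's vanishing theorem,
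$$
H^i_c(O_{n,k+1},\SG)\cong H^i_c(O_{n,k},\SG)\qquad\text{for } i<2n+2k .
$$
In the same way, $(M,s)\mapsto(M(x),s)$ is a closed embedding
$O'_{n,k}\to O'_{n+1,k}$. Its complement is the union of the affine loci
$\ord_xs=1$ and $\ord_xs=2$, of dimensions $2n+2k+1$ and $2n+2k$. As
$x\notin A$, the same argument gives
$$
H^i_c(O'_{n+1,k},\SG)\cong H^i_c(O'_{n,k},\SG)\qquad\text{for } i<2n+2k-1 .
$$

By lemma \ref{pure}(ii), the groups $H^i_c$ of $O_{n,k}$ and $O'_{n,k}$ have
only the weights $i-1$ and $i$. So the weight polynomials do not change
modulo $t^{2n+2k-2}$ under these embeddings. Passing to the limit in
\eqref{large2} and \eqref{large}, we obtain for $n,k\geq1$
\begin{equation}\label{cong}
\begin{aligned}
a_{n,k}-t^2a_{n-1,k-1}&=[O_{n,k},\SG]+[O'_{n,k},\SG]\\
&\equiv z_\infty\bigl(t^{2n}(z_n-z_{n-1})+t^{2k}(z_k-z_{k-1})\bigr)
\pmod{t^{2n+2k-2}}.
\end{aligned}
\end{equation}

\step{Step 3. The terms below the middle degree}

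Put $e_{n,k}=a_{n,k}-z_\infty(t^{2n}z_n+t^{2k}z_k)$. By \eqref{cong}, for all
$n,k,i\geq0$,
$$
e_{n,k}\equiv t^{-2i}e_{n+i,k+i}\pmod{t^{2n+2k}}.
$$
The integer $k'$ is the same for all the pairs $(n+i,k+i)$. So \eqref{fe}
gives
$$
t^{-2i}e_{n+i,k+i}=t^{2k-2k'}a_{n+i,k'}-z_\infty t^{2k}z_{k+i}
-z_\infty z_{n+i}\,t^{4k+2i+2-2g}.
$$
By \eqref{large}, this tends $t$-adically to $z_\infty t^{2k}(z_{k'}-z_\infty)$
as $i\to\infty$. This is the second condition of definition \ref{defw}.

\step{Step 4. The Euler characteristic}

By \eqref{decomp}, the $a_{n,k}$ are determined by the Betti numbers of the
$\SH_{n,j}$. These stacks are smooth and proper in families, so we may compute
over $\CC$. The Euler characteristics of the fibres of $\pi$ are obtained by
putting $q_y=1$ and $\chi_s(y)=1$ in \eqref{ideals}. Thus the stalk of $\SG$
has Euler characteristic $1$ if all the $\min(v_y,c_y)$ are even, and $0$
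otherwise. We have
$$
\sum_{\min(v,c)\ \mathrm{even}}T^vU^c=\frac1{(1-T)(1-U)(1+TU)} .
$$
Integrating over $X^{(2n)}\times X^{(2k)}$ with respect to the Euler
characteristic raises this series to the power $2-2g$. For $j=2k$ the complex
$\SG$ descends to the coarse space of $B$, which is a cover of degree $2^{2g}$
of $X^{(2n)}\times X^{(2k)}$. This gives the third condition.
\end{proof}

\subsection{Proof of the main theorem}\label{secproof}

\begin{proof}[Proof of theorem I]
Let $r\geq3$. We sum the identity of lemma \ref{inversion} over
$\SQ_{r,N}(\FF_q)$. A chain with $\theta(F_i)=\Theta_i$ induces triples of
types $\gamma_i=(k_i,n_i,\Theta_i-\Theta_{i-1})$, where $\Theta_0=0$, and a
quadric bundle $E_0=F_a^\perp/F_a$ of type $(r_0,N_0)$. Write
$\|\mathcal Y\|=q^{-\dim\mathcal Y}|\mathcal Y|$. Applying lemma \ref{fibre}
$a$ times, we see that the chains with given invariants contribute
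$$
(-1)^a\,q^{-e/2}\,\|\SQ_{r_0,N_0}\|\prod_i\|\ST_{\gamma_i}\|
$$
to $\|\SQ^{ss}_{r,N}\|$, with $e$ as in the statement.

The chains with $r_0=2$ and those with $(r_0,k_a)=(0,1)$ give infinite
contributions, so we group them before summing. A chain of the second kind
arises from one of the first kind by adding an isotropic line subbundle
$F\subset E_0$ with $\theta(F)>-\Theta_a$. We may therefore omit the second
kind, and count a chain with $r_0=2$ with the multiplicity
$$
1-\#\{F:\theta(F)>-\Theta_a\}
=\mathbf 1_{ss}(E_0)-\#\{F:-\Theta_a<\theta(F)\leq0\}.
$$
If $N_0=2n$, the pairs $(E_0,F)$ with a given value
$\theta(F)\equiv n+\ell \pmod 2$ have count $q^n|\ST_{(1,n,\theta)}|$. This
accounts for the definition of $f_{2,2n}$. All the sums now converge
absolutely, because all the coefficients $k_i+k_{i+1}$ are positive.

We insert \eqref{triples} and propositions \ref{mass} and \ref{ranktwo}. The
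sums over the $\Theta_i$ are rational functions of $q$. The series $\zeta$,
$\tilde\zeta$ and $\Omega_n$ are rational in $U$, with denominator
$(1-U^2)(1-q^2U^2)$ and numerators of bounded degree. After clearing
denominators we have a finite identity between sums of Frobenius traces, valid
over every extension of $\FF_q$. It gives an identity of weight polynomials.
If the reduction of $(X,L)$ is general, the weight series of
$\SQ^{ss}_{r,N}$ is the same as over $\CC$.

A smooth stack with affine diagonal and a projective good moduli space has
pure cohomology \cite{Kj}. By Poincar\'e duality, $P_{r,N}$ is therefore
obtained from $\|\SQ^{ss}_{r,N}\|$ by taking the weight series and replacing
$t$ by $1/t$. By proposition \ref{lefschetz} and the symmetry of $z_n$,
$\tilde z_n$ and $w_{n,k}$, this operation sends
\begin{gather*}
q\mapsto t^{-2},\qquad \frac{q^{1-g}h}{q-1}\mapsto z_\infty,\qquad
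\zeta(U/q)\mapsto Z(U),\\
\tilde\zeta(U/q)\mapsto\wt Z(U),\qquad \Omega(T/q,U/q)\mapsto W(T,U).
\end{gather*}
It takes $\|\ST_\gamma\|$ to $b_{k,n}$ and $\|\SQ_{r_0,N_0}\|$ to
$f_{r_0,N_0}$, which proves (ii). Applied to proposition \ref{ranktwo}, it
gives (i).
\end{proof}

\section{Topology of the moduli spaces}

\subsection{Intersection cohomology}

We work over $\CC$ again. The strictly semistable points of $\FM_{r,N}$ are
built from triples, so we need the cohomology of the stacks of triples,
together with the action of the duality
$$
\iota:(E_1\to E_2)\longmapsto(E_2^\vee\otimes L\to E_1^\vee\otimes L).
$$
It sends the type $(k,n,\theta)$ to $(k,n,-\theta)$.

\begin{lemma}\label{trace}
The Poincar\'e series of $\ST_\gamma$ is $b_{k,n}$. If $\theta=0$, the series
$\sum_i\operatorname{tr}(\iota|H^i(\ST_\gamma))t^i$ is
$$
b^\iota_{k,n}=\frac{(1-t)^{2g}}{1+t^2}\prod_{i=1}^{k-1}Z\bigl(-(-t^2)^i\bigr)\cdot
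[T^n]\prod_{i=0}^{k-1}Z\bigl((-t^2)^iT\bigr).
$$
\end{lemma}

\begin{proof}
The determinant gives a map $\ST_\gamma\to X^{(n)}$, invariant under $\iota$.
The stack of complete flags of sheaves between $E_1$ and $E_2$ is an iterated
projective bundle over $\Bun_k\times X^n$, and it is proper and generically
finite over $\ST_\gamma$. So the direct image of $\QQ$ on $X^{(n)}$ is a
direct summand of the direct image of a constant complex on $X^n$. The Leray
spectral sequence therefore degenerates, with $E_2$ term
$(H^*(X^n)\otimes H^*(Y))^{S_n}$, where $Y$ is a general fibre.

The fibre $Y$ is a fibre product of $n$ projective bundles over $\Bun_k$. So
$H^*(Y)$ is free over $H^*(\Bun_k)$ on the monomials
$\prod\xi_i^{m_i}$, $m_i<k$, where the $\xi_i$ are the Chern classes of the
stalks of $E_2/E_1$. The algebra $H^*(\Bun_k)$ is free on the K\"unneth
components of positive degree of the classes $c_i(E_1)$ \cite{AB}. The
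duality sends $\xi_i$ to $-\xi_i$. It multiplies the components of $c_i(E_1)$
by $(-1)^i$, except that the component along $H^2(X)$ is also changed by a
polynomial in the $\xi$'s and the components along $H^0(X)$. This action is
triangular, and both formulas follow.
\end{proof}

We call a triple semistable if it is so for the slope $\theta/k$. This is
semistability for large parameter in the sense of \cite{BGG}, and
$\ST^{ss}_\gamma$ has a projective good moduli space $\FM'_\gamma$. The groups
$\operatorname{Ext}^2$ between triples vanish, and Riemann--Roch gives
$$
\langle\gamma,\gamma'\rangle:=-\chi(\gamma,\gamma')
=kk'(g-1)+\tfrac12(kn'+k'n+k'\theta-k\theta').
$$
Let $h_\gamma(t)$ be the Poincar\'e series of $\ST^{ss}_\gamma$. If $\theta=0$,
let $h_\gamma^\iota(t)$ be the series of traces of $\iota$.

The Harder--Narasimhan strata of $\ST_\gamma$ correspond to the decompositions
$\gamma=\gamma_1+\dots+\gamma_a$ with strictly decreasing slopes. Such a
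stratum has codimension $c=\sum_{i<j}\langle\gamma_i,\gamma_j\rangle$ and the
cohomology of $\prod\ST^{ss}_{\gamma_i}$. This is pure, so the stratification
is perfect, and
\begin{equation}\label{R1}
b_{k,n}=\sum t^{2c}\prod_ih_{\gamma_i}(t).
\end{equation}
If $\theta=0$, only the strata preserved by $\iota$ contribute to its trace.
On these, $\iota$ exchanges the factors of opposite slopes. Hence
\begin{equation}\label{R2}
b^\iota_{k,n}=\sum_{\text{self-dual}}t^{2c}\prod_{\theta_i>0}h_{\gamma_i}(-t^2)
\prod_{\theta_i=0}h^\iota_{\gamma_i}(t).
\end{equation}
These equations determine $h_\gamma$ and $h^\iota_\gamma$ by induction on the
rank.

We now use the following theorem of Hennecart and Kinjo \cite{HK}, which
extends \cite{BD}.

\begin{theorem}\label{bps}
Let $\SU$ be a smooth quotient stack of finite type, with affine diagonal and
a good moduli space. Assume that at each closed point the tangent space is a
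self-dual representation of the identity component of the stabilizer. Then
$$
H^*(\SU)[\dim\SU]\cong\bigoplus_\alpha
\bigl(\IH^*(U_\alpha)\otimes H^*(B\Gm^a)\otimes\operatorname{sgn}_\alpha\bigr)^{\Aut\alpha}
[\dim\SU_\alpha].
$$
Here $\SU_\alpha$ runs over the components of the stacks of objects of $\SU$
with an action of $\Gm^a$ $(a\geq0)$ with finite kernel, whose general closed
point has a stabilizer of dimension $a$. They are taken up to $\GL_a(\QQ)$,
with stabilizer $\Aut\alpha$, and $U_\alpha$ is the good moduli space of
$\SU_\alpha$. The sign of $w\in\Aut\alpha$ is given by the parity of the number
of weights of the tangent complex that are positive on a fixed chamber and
negative on its image under $w$.
\end{theorem}

\begin{proof}[Proof of theorem II]
From now on all types $\gamma$ have $\theta=0$. Then
$\langle\ ,\ \rangle$ is symmetric. Together with \eqref{chis}, this shows
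that theorem \ref{bps} applies to $\ST^{ss}_\gamma$ and $\SQ^{ss}_{r,N}$.
Stable triples are dense, because $\langle\gamma,\gamma'\rangle>0$. By lemma
\ref{fibre}, stable quadric bundles are dense as soon as $\nu>0$ whenever
$\theta=0$, and this holds unless $(r,N)=(2,0)$. Let $\FM^\circ_{r,N}$ be the
union of the components of $\FM_{r,N}$ that contain stable points, and let
$\FM^\circ_{0,0}$ be a point.

Put
$$
V_\gamma=\IH^*(\FM'_\gamma)\otimes H^*(B\Gm)[D'(k,n)],\qquad
\nu_0(\gamma)=\binom k2(g-1)+\frac{(k+1)n}2 .
$$
Let $\iota$ act on $B\Gm$ by inversion, and put
$\iota'=(-1)^{\nu_0(\gamma)}\iota$. Theorem \ref{bps} for triples says that
\begin{equation}\label{R3}
\QQ\oplus\bigoplus_\gamma H^*(\ST^{ss}_\gamma)[D'(k,n)]\cong
\Sym\Bigl(\bigoplus_\gamma V_\gamma\Bigr),
\end{equation}
where $\Sym$ is taken in the graded sense. Indeed, the transposition of two
summands of type $\gamma$ has sign
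$(-1)^{\langle\gamma,\gamma\rangle}=(-1)^{D'(k,n)}$.

The two sides of \eqref{R3} are also isomorphic as representations of
$\iota'$. To see this, apply the theorem to $[\ST^{ss}_\gamma/\iota]$. Each
group $\Aut\alpha$ acquires the element $-1$, which acts by $\iota$ on all the
summands. Its sign is given by the parity of
$$
\sum_{i<j}\langle\gamma_i,\gamma_j\rangle
=\nu_0\Bigl(\sum\gamma_i\Bigr)-\sum\nu_0(\gamma_i).
$$
So the eigenspaces of $\iota'$ on the two sides have the same dimensions. Thus
\eqref{R1}--\eqref{R3} determine, by induction on the rank, the graded
dimensions of the eigenspaces $V_\gamma^{\pm}$ of $\iota'$.

For $\SQ^{ss}_{r,N}$, the stacks $\SU_\alpha$ are components of products
$\SQ^{ss}_{r_0,N_0}\times\prod\ST^{ss}_{\gamma_i}$. The group $\Aut\alpha$
permutes the triples of equal type and dualizes each of them separately. By
\eqref{chis}, the sign of dualizing a triple of type $\gamma$ is given by the
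parity of
$$
\nu_0(\gamma)+\langle\gamma,(r_0,N_0,0)\rangle\equiv
\nu_0(\gamma)+\langle\gamma,(r,N,0)\rangle\pmod 2 .
$$
Put $\varepsilon(\gamma)=(-1)^{\langle\gamma,(r,N,0)\rangle}$, and let
$\Sigma_{k,n}$ be the part of total type $(k,n,0)$ of
$\Sym(\bigoplus_\gamma V_\gamma^{\varepsilon(\gamma)})$. We obtain
\begin{equation}\label{R4}
H^*(\SQ^{ss}_{r,N})[D(r,N)]\cong
\bigoplus_{\substack{r_0+2k=r\\N_0+2n=N}}
\IH^*(\FM^\circ_{r_0,N_0})[D(r_0,N_0)]\otimes\Sigma_{k,n}.
\end{equation}
The left side is known by theorem I. The term $k=0$ is the intersection
cohomology we want, and the other terms involve smaller ranks.

For $r=3$ only $k=1$ occurs, and theorem I reads
$$
P_{3,N}=f_{3,N}-\sum_nt^{2g-2+N+n}\,z_\infty z_n\,\tilde z_{N-2n}
\sum_{\Theta\geq1,\ \Theta\equiv N+n\ (2)}t^\Theta .
$$
For each $n\equiv N \pmod 2$, formula \eqref{R4} subtracts
$t^{2g-2+N+n}\tilde z_{N-2n}$ times
$$
\tfrac12\bigl(b_{1,n}+(-1)^{g-1+(N+n)/2}\,b^\iota_{1,n}\bigr).
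$$
This is the formula in the statement.
\end{proof}

\begin{remark}
\textup{For $N=0$ the formula for conic bundles gives $2^{2g}$ times the sum
of two known polynomials: those of the moduli spaces of rank two bundles with
fixed determinant of odd degree \cite{HN} and of even degree \cite{Kw}. The
hypothesis $g\geq2$ was used only to produce stable points. For $g=0$ and
$N=3$ the formula gives $1+t^2+t^4+t^6$, the Poincar\'e polynomial of the
space $\mathbb P^3$ of discriminants.}
\end{remark}

\subsection{Representations in $\Sp(4,\RR)$}

The space $\mathcal R_d$ is homeomorphic to the moduli space of polystable
Higgs bundles $(V,\beta,Q)$, where $V$ has rank two and degree $d$,
$\beta\in H^0(\Sym^2V\otimes K_X)$ and $Q:\Sym^2V\to K_X$ \cite{GGM}. The
function $\|\beta\|^2+\|Q\|^2$ on it is proper, and is a moment map for the
circle action that scales $(\beta,Q)$. We use it as a Morse function,
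following \cite{Hi,Go}.

\begin{proof}[Proof of theorem III]
A reductive representation with infinite centralizer commutes with an elliptic
or hyperbolic one-parameter subgroup. So it factors through $\GL(2,\RR)$,
$\mathrm U(2)$, $\mathrm U(1,1)$, or the product of $\Sp(2,\RR)$ with an
abelian group. Its Toledo invariant is then even, or at most $g-1$ in absolute
value. Thus, for our $d$, all centralizers are finite and $\mathcal R_d$ is a
K\"ahler orbifold. The moment map is therefore a perfect Morse--Bott function
for rational cohomology, and its critical points are the fixed points of the
circle.

Semistability implies $d\leq(g-1)\operatorname{rk}Q$ \cite{Go,GGM}, so $(V,Q)$
is a quadric bundle of type $(2,2n)$. The minima are the points with $\beta=0$.
For them, semistability means $\deg F+\deg F'\leq d$ for all subbundles
$F\subset F'$ with $Q(F,F')=0$. A nonisotropic line subbundle has degree at
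most $g-1<d$, so this reduces to definition \ref{stab}. As $d$ is odd, all
automorphism groups are finite, and the minima contribute $P_{2,2n}$.

At a fixed point with $\beta\neq0$, the bundle $V$ has a nonscalar grading
$V=L_1\oplus L_2$ for which $\beta$ and $Q$ have degree one. Since $Q$ is
generically nondegenerate, it must pair $L_1$ with $L_2$. After renumbering,
$$
0\neq Q\in H^0(L_1^{-1}L_2^{-1}K_X),\qquad 0\neq\beta\in H^0(L_2^2K_X).
$$
The Higgs field on $V\oplus V^\vee$ is the chain
$L_1\to L_2^{-1}\to L_2\to L_1^{-1}$, which is stable iff $\deg L_2<d/2$. Put
$k=\deg L_2+g-1$, so that $0\leq k\leq g-1+(d-1)/2$. The fixed point is
determined by the divisor of $Q$, the divisor of $\beta$ and the square root
$L_2$. So this critical set has Poincar\'e polynomial $z_n\tilde z_{2k}$.

The negative directions are $\HH^1$ of the part of positive degree of the
deformation complex \cite{Go}. Here this part is
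$Q:\Hom(L_1,L_2)\to L_1^{-2}K_X$, which is injective with cokernel of length
$n$. The index is therefore $2n$, and the theorem follows.
\end{proof}

\section*{Appendix: local densities}

Here we prove lemma \ref{local}. Over the local field, write
$Q\cong Q_0\oplus zQ_1$ with $Q_0$ and $Q_1$ unimodular. By Springer's theorem,
the Witt classes of their reductions depend only on $Q$. Let $\omega$ be the
normalized Gauss sum, a character of the Witt group of the residue field. In
even rank it is $1$ on the split form and $-1$ on the other one. In odd rank it
takes opposite values on the two forms. For $\alpha,\beta\in\{1,\omega\}$ put
$$
J_r^{\alpha\beta}=\frac1{\pi_r}\int\alpha(Q_0)\,\beta(Q_1)\,u^{\ord\det Q}\,dQ .
$$

If the reduction of $Q$ has corank $k$ and nondegenerate part $Q'$, then
$Q\cong Q'\oplus zQ''$, with $Q''$ uniformly distributed among the integral
symmetric $k\times k$ matrices. By the orbit--stabilizer formula, this event
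has probability
$$
\frac{\pi_r}{\pi_k}\,\rho^{k(k+1)/2}\,\frac{q_x^{\dim O(Q')}}{|O(Q')|}.
$$
Inserting the orders of the finite orthogonal groups, we get
\begin{equation}\label{rec}
J_r^{\alpha\beta}=\sum_{k=0}^r\rho^{k(k+1)/2}u^k\,\mu^\alpha_{r-k}\,J_k^{\beta\alpha},
\end{equation}
where $\mu^1_{2a}=\mu^1_{2a+1}=1/(\rho^2)_a$, $\mu^\omega_{2a}=\rho^a/(\rho^2)_a$
and $\mu^\omega_{2a+1}=0$. Together with $J_0=1$, this determines the series
$J_r$. We claim that $(\rho^2)_mJ_r^{\alpha\beta}$ is given by the table
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cc}
\alpha\beta&r=2m&r=2m+1\\\hline
11&\dfrac{1-\rho^{2m+1}u}{(1-\rho u)(\rho^3u^2)_m}&\dfrac1{(1-\rho u)(\rho^3u^2)_m}\\
\omega\omega&\rho^m/(\rho^3u^2)_m&0\\
1\omega&1/(\rho^2u^2)_m&1/(\rho^2u^2)_{m+1}\\
\omega1&\rho^m/(\rho^2u^2)_m&\rho^{m+1}u/(\rho^2u^2)_{m+1}
\end{array}
$$
Indeed, with these values each case of \eqref{rec} becomes a multiple of the
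Durfee square identity
$$
\sum_{b=0}^m\frac{a^b\rho^{2b^2}}{(\rho^2)_{m-b}(\rho^2)_b(a\rho^2)_b}
=\frac1{(\rho^2)_m(a\rho^2)_m}.
$$
In the first two rows take $a=\rho u^2$. In the last two take $a=u^2$ for even
$r$, and $a=\rho^2u^2$ for odd $r$. For $\alpha=\omega$ the terms match one by
one. For $\alpha=1$, first add the terms $k=2b$ and $k=2b+1$, except for
$J^{1\omega}_{2m}$, where one adds the terms $k=2b-1$ and $k=2b$.

Note that the rank of $Q_1$ has the parity of $\ord\det Q$. Let $r$ be odd.
Then $c(Q)=\omega(Q_1)$ if $\ord\det Q$ is even, and $c(Q)=\omega(Q_0)$ if it is
odd. Multiplication by a nonsquare unit preserves $c$ and exchanges the two
classes $\delta$ of given parity. So $I^0_x$ and $I^1_x$ are the parts of that
parity of $J^{11}_r$ and of $J_r^{1\omega}+J_r^{\omega1}$, as claimed.

Let $r=2m$, and let $\ord\delta=0$. When $\ord\det Q$ is even we have
$\chi_{\Delta(Q)}(x)=\omega(Q_0)\omega(Q_1)$ and $c(Q)=\omega(Q_1)$. With
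$\chi=\chi_\delta(x)$, this gives
$I^1_x=J_r^{1\omega}+\chi J_r^{\omega1}$, which is the stated value, and
$$
I^0_x=(J_r^{11})_{\rm even}+\chi J_r^{\omega\omega}
=\frac{1-\chi\rho^{m+2}u^2}{(\rho^2)_{m-1}(\rho^3u^2)_m(1-\rho^2u^2)(1-\chi\rho^m)} .
$$
Now let $\ord\delta=1$. Multiplication by a nonsquare unit preserves $\delta$
and changes the sign of $c$, so $I^1_x=0$. The function
$\omega(Q_0)\omega(Q_1)$ takes opposite values on the two classes of odd order.
Since $J_r^{\omega\omega}$ is even in $u$, they contribute equally, and
$$
I^0_x=(J_r^{11})_{\rm odd}
=\frac{\rho u}{(\rho^2)_{m-1}(\rho^3u^2)_m(1-\rho^2u^2)} .
$$
Finally, by \eqref{shift}, the series
$\sum_ey^{\ord\delta+2e}\Lambda_x(z^{2e}\delta,U)$ equals
$$
\frac{1-\chi Uy^2}{(1-\chi U)(1-y^2)(1-q_xU^2y^2)}\qquad\text{or}\qquad
\frac y{(1-y^2)(1-q_xU^2y^2)}
$$
in these two cases. Putting $y=\rho u$ and $U=\rho^m$ completes the proof.
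\hfill$\Box$

\begin{thebibliography}{G-H-S}

\bibitem[A-B]{AB} M. F. Atiyah and R. Bott, \textit{The Yang--Mills equations
over Riemann surfaces}, Philos. Trans. Roy. Soc. London A \textbf{308} (1983).

\bibitem[B-G-G]{BGG} S. Bradlow, O. Garc\'{\i}a-Prada and P. Gothen,
\textit{Moduli spaces of holomorphic triples over compact Riemann surfaces},
Math. Ann. \textbf{328} (2004).

\bibitem[B+]{BD} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo and
T. P\u{a}durariu, \textit{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem[D-K]{DK} V. I. Danilov and A. G. Khovanskii, \textit{Newton polyhedra
and an algorithm for computing Hodge--Deligne numbers}, Math. USSR Izv.
\textbf{29} (1987).

\bibitem[F-F]{FF} B. Fisher and S. Friedberg, \textit{Double Dirichlet series
over function fields}, Compos. Math. \textbf{140} (2004).

\bibitem[G-G-M]{GGM} O. Garc\'{\i}a-Prada, P. Gothen and I. Mundet i Riera,
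\textit{Higgs bundles and surface group representations in the real symplectic
group}, J. Topol. \textbf{6} (2013).

\bibitem[G-H-S]{GHS} O. Garc\'{\i}a-Prada, J. Heinloth and A. Schmitt,
\textit{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math.
Soc. \textbf{16} (2014).

\bibitem[G-M]{GM} O. Garc\'{\i}a-Prada and I. Mundet i Riera,
\textit{Representations of the fundamental group of a closed oriented surface in
$\Sp(4,\RR)$}, Topology \textbf{43} (2004).

\bibitem[G-S]{GS} T. G\'omez and I. Sols, \textit{Stability of conic bundles}
(with an appendix by I. Mundet i Riera), Internat. J. Math. \textbf{11} (2000).

\bibitem[Go]{Go} P. Gothen, \textit{Components of spaces of representations and
stable triples}, Topology \textbf{40} (2001).

\bibitem[G-O]{GO} P. Gothen and A. Oliveira, \textit{Rank two quadratic pairs
and surface group representations}, Geom. Dedicata \textbf{161} (2012).

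\bibitem[H-N]{HN} G. Harder and M. S. Narasimhan, \textit{On the cohomology
groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212}
(1975).

\bibitem[H-K]{HK} L. Hennecart and T. Kinjo, \textit{The BPS decomposition
theorem}, arXiv:2509.21298.

\bibitem[Hi]{Hi} N. J. Hitchin, \textit{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[I-S]{IS} T. Ibukiyama and H. Saito, \textit{On zeta functions
associated to symmetric matrices, I}, Amer. J. Math. \textbf{117} (1995).

\bibitem[Kj]{Kj} T. Kinjo, \textit{Decomposition theorem for good moduli
morphisms}, arXiv:2407.06160.

\bibitem[Kw]{Kw} F. Kirwan, \textit{On the homology of compactifications of
moduli spaces of vector bundles over a Riemann surface}, Proc. London Math. Soc.
\textbf{53} (1986).

\bibitem[La]{La} G. Laumon, \textit{Transformation de Fourier, constantes
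d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES
\textbf{65} (1987).

\bibitem[L-R]{LR} G. Laumon and M. Rapoport, \textit{The Langlands lemma and the
Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math.
\textbf{7} (1996).

\bibitem[M-R]{MR} S. Mozgovoy and M. Reineke, \textit{Intersection cohomology of
moduli spaces of vector bundles over curves}, arXiv:1512.04076.

\bibitem[O]{O} A. Oliveira, \textit{Quadric bundles and their moduli spaces},
arXiv:1610.05568.

\bibitem[Sa]{Sa} W. Sawin, \textit{General multiple Dirichlet series from
perverse sheaves}, arXiv:2209.13072.

\bibitem[S1]{S1} A. Schmitt, \textit{A universal construction for moduli spaces
of decorated vector bundles over curves}, Transform. Groups \textbf{9} (2004).

\bibitem[S2]{S2} A. Schmitt, \textit{Global boundedness for decorated sheaves},
Int. Math. Res. Not. 2004, no.~68.

\bibitem[T]{T} M. Thaddeus, \textit{Stable pairs, linear systems and the
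Verlinde formula}, Invent. Math. \textbf{117} (1994).

\bibitem[W]{W} A. Weil, \textit{Adeles and algebraic groups}, Progr. Math. 23,
Birkh\"auser, 1982.

\bibitem[Z]{Z} D. Zagier, \textit{Modular forms whose Fourier coefficients
involve zeta-functions of quadratic fields}, Lecture Notes in Math. 627,
Springer, 1977.

\end{thebibliography}

\end{document}
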